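\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Af}{\mathbb{A}_{f}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Parabolic Equations and Poisson Sums on Adeles]{Parabolic Type Equations and Markov Processes on Adeles via Poisson Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Torba and Z\'u\~niga-Galindo that the adelic heat kernels are transition densities of Markov processes and solve the associated parabolic Cauchy problems. We write the process on the finite adeles as an explicit sum over a planar Poisson point process. The sum converges uniformly in time, and its characteristic function is the probability that a rectangle contains no point. The proof needs neither the Prime Number Theorem, nor tail estimates for the kernel, nor an existence or regularization theorem for Markov processes on adeles.
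\end{abstract}

\maketitle

\section{Introduction}

Diffusion equations over the $p$-adic numbers serve as models of relaxation in systems whose states are arranged hierarchically, see \cite{ABKO}, \cite[and references therein]{Koch}, \cite{VVZ}. Passing to the adeles puts all the primes into one model. Markov processes on adeles have been studied from several points of view, see e.g.\ \cite{KM}, \cite{Raj}, \cite{Wei}, \cite{Ya2}.

Torba and Z\'u\~niga-Galindo \cite{TZ} introduced an ultrametric $\|x-y\|$ on the ring of finite adeles $\Af$. They studied the operators with symbols $\|\xi\|^{\alpha}$ on $\Af$ and $|\xi_\infty|^{\beta}+\|\xi_f\|^{\alpha}$ on $\A=\mathbb{R}\times\Af$, where $\alpha>1$ and $0<\beta\le2$. Their main result has three parts, each valid on both rings. The heat kernel exists and is an explicit continuous probability density. It is the transition density of a Markov process whose paths are bounded on finite time intervals, are right-continuous and have left limits. Finally, convolution with the kernel solves the homogeneous and non-homogeneous Cauchy problems in $L^2$. In this article we prove all three parts, for the same range of parameters.

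The proof rests on one formula. Let $(s_i,\lambda_i)$ be the points of a Poisson process of unit intensity in the positive quadrant, and let $U_i$ be independent uniform elements of $\prod_p\mathbb{Z}_p$. The process on $\Af$ is
\begin{equation}\label{idea}
X_t=\sum_{s_i\le t}\Phi\bigl(\lambda_i^{1/\alpha}\bigr)\,U_i,
\end{equation}
where the rational number $\Phi(r)$ is the volume of the ball of radius $r$. The $i$-th term has norm less than $\lambda_i^{-1/\alpha}$, so the ultrametric inequality makes the sum converge uniformly in $t$. Averaging the character $\chi(\xi X_t)$ over the $U_i$ gives $1$ if the rectangle $(0,t]\times(0,\|\xi\|^{\alpha})$ contains no Poisson point, and $0$ otherwise. The rectangle is empty with probability $e^{-t\|\xi\|^{\alpha}}$, which is the Fourier transform of the heat kernel.

In \cite{TZ} the kernel is obtained from the Prime Number Theorem and a prime-by-prime computation of oscillatory integrals. The process is then obtained from Dynkin's criterion \cite[Theorem 3.6]{Dyn}, after tail estimates for the kernel. Two later works shorten the computation of such kernels. Bendikov, Grigor'yan, Pittet and Woess \cite{BGPW} build semigroups on general ultrametric spaces as mixtures of averages over balls. Aguilar-Arteaga and Estala-Arias \cite{AE} treat other ultrametrics on $\Af$, whose balls are rational multiples of $\prod_p\mathbb{Z}_p$. We use both ideas in Sections \ref{SecMetric} and \ref{SecKernel}. These approaches still pass from the kernel to the process through general theory; in \cite{AE} this step is again two tail estimates followed by Dynkin's criterion.

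Formula \eqref{idea} replaces that step, and the trivial bound $\lcm(1,\dots,n)\le n!$ replaces the Prime Number Theorem. Describing a L\'evy process by its Poisson jumps is classical; for totally disconnected groups see Evans \cite{Ev}, Yasuda \cite{Ya1} and Applebaum \cite{App}. Jumps that are uniform on balls underlie the hierarchical Laplacians surveyed in \cite{Wo}. Our contribution is the parametrization \eqref{idea} of such jumps and the resulting proof, in which the paths are written down and their law is found by computing an area.

The plan is the following. Section \ref{Prelim} fixes notation. In Section \ref{SecMetric} we identify the balls and transform radial functions, see Theorem \ref{ThmRadial}. The kernel and the process on $\Af$ are the subject of Sections \ref{SecKernel} and \ref{SecMarkov}, see Theorems \ref{ThmKernel} and \ref{ThmMarkov}. Section \ref{SecA} adds the real coordinate, see Theorem \ref{ThmA}. Section \ref{SecCauchy} solves the Cauchy problems on both rings, see Theorem \ref{ThmCauchy}. We take for granted basic Fourier analysis, the planar Poisson process and, for the real coordinate only, the symmetric stable process on $\mathbb{R}$. No result of \cite{TZ} is used.

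\section{Preliminaries}\label{Prelim}

The facts in this section can be found in \cite{RV} and \cite{Rudin}.

\subsection{Adeles on $\mathbb{Q}$}
The letter $p$ denotes a finite prime. The ring $\Af$ consists of the sequences $x=(x_p)_p$ with $x_p\in\mathbb{Q}_p$ for all $p$ and $x_p\in\mathbb{Z}_p$ for almost all $p$. We put
\[
K=\prod_p\mathbb{Z}_p .
\]
In the restricted product topology $K$ is a compact open subring, and the sets $nK$, $n\ge1$, form a base of neighborhoods of $0$. The Haar measure is normalized by $\vol(K)=1$, so that $\vol(qK)=1/q$ for every rational $q>0$. The ring $\A=\mathbb{R}\times\Af$ carries the product topology and the product measure, and we write its elements as $(x_\infty,x_f)$. Both rings are locally compact and second countable.

\subsection{Fourier transform on adeles}
Let $G$ be $\Af$ or $\A$. Put $\chi(x)=\prod_p e^{-2\pi i\{x_p\}}$ on $\Af$, where $\{x_p\}$ is the $p$-adic fractional part, and $\chi(x)=e^{2\pi ix_\infty}\chi(x_f)$ on $\A$. The pairing $\chi(\xi x)$ identifies $G$ with its dual group, and our Haar measure is self-dual. Thus
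\[
\F\varphi(\xi)=\widehat\varphi(\xi)=\int_G\chi(-\xi x)\varphi(x)\,dx
\]
extends to a unitary operator on $L^2(G)$, and the inversion and convolution theorems hold. The transform of an integrable function is bounded and uniformly continuous. A probability measure on $G^m$ is determined by its Fourier transform.

The test functions on $\Af$ are the locally constant functions with compact support. Those on $\A$ are finite sums of their products with Schwartz functions of $x_\infty$. In both cases $\F$ is an automorphism of the space of test functions.

For $\xi\in\Af$, the character $u\mapsto\chi(\xi u)$ is trivial on $K$ exactly when $\xi\in K$. Hence
\begin{equation}\label{orth}
\int_K\chi(\xi u)\,du=\one_K(\xi).
\end{equation}

\section{Metric Structure and Radial Functions on $\Af$}\label{SecMetric}

\subsection{The adelic balls}
Following \cite{TZ}, we set
\[
\|x\|=\begin{cases}\max_p |x_p|_p/p&\text{if }x\in K,\\ \max_p|x_p|_p&\text{if }x\notin K,\end{cases}
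\qquad B_r=\{x\in\Af:\|x\|\le r\}.
\]
Both maxima are attained. For $r>0$ define the rational number
\[
\Phi(r)=\begin{cases}\lcm\{n\ge1:n\le r\}&\text{if }r\ge1,\\ 1/\lcm\{n\ge1:n<1/r\}&\text{if }r<1.\end{cases}
\]

\begin{lemma}\label{LemBalls}
For every $r>0$,
\[
B_r=\Phi(r)^{-1}K\qquad\text{and}\qquad\{x:\|x\|<1/r\}=\Phi(r)K .
\]
In particular $\vol(B_r)=\Phi(r)$.
\end{lemma}

\begin{proof}
Write $|x_p|_p=p^{-v_p}$, and let $k_p\ge0$ be the exponent of $p$ in the least common multiple defining $\Phi(r)$. The conditions below are required for all $p$. If $r\ge1$, then $k_p$ is the largest integer with $p^{k_p}\le r$, so
\begin{align*}
\|x\|\le r&\iff p^{-v_p}\le r\iff v_p\ge-k_p,\\
\|x\|<1/r&\iff v_p\ge0\text{ and }p^{v_p+1}>r\iff v_p\ge k_p.
\end{align*}
If $r<1$, then $k_p$ is the largest integer with $p^{k_p}<1/r$, so
\begin{align*}
\|x\|\le r&\iff v_p\ge0\text{ and }p^{v_p+1}\ge1/r\iff v_p\ge k_p,\\
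\|x\|<1/r&\iff p^{-v_p}<1/r\iff v_p\ge-k_p.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{PropMetric}
The function $\|x-y\|$ is a complete ultrametric on $\Af$ which induces the restricted product topology.
\end{proposition}

\begin{proof}
The $B_r$ are subgroups, and $\|x\|=0$ only for $x=0$, so we have an ultrametric. The $B_r$ are open, and $B_r\subset nK$ for $r<1/n$, so the topologies agree. The $B_r$ are compact, so the metric is complete.
\end{proof}

\subsection{The Fourier transform of radial functions}
Let $h_r=\Phi(r)\one_{\Phi(r)K}$ be the uniform probability density on $\Phi(r)K$. Rescaling \eqref{orth} and using Lemma \ref{LemBalls}, we get
\begin{equation}\label{key}
\int_K\chi\bigl(\xi\,\Phi(r)u\bigr)\,du=\one_{B_r}(\xi),\qquad\F^{-1}\one_{B_r}=h_r .
\end{equation}
The non-zero values of $\|\cdot\|$ form the set $\mathcal{R}=\{p^j: p\text{ prime},\ j\in\mathbb{Z}\setminus\{0\}\}$, which accumulates only at $0$ and $\infty$. We denote by $r_+$ the successor of $r$ in $\mathcal{R}$, and we read $1/\|0\|$ as $\infty$.

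\begin{theorem}\label{ThmRadial}
If $f=f(\|\xi\|)$ is integrable on $\Af$, then for every $x\in\Af$
\[
\F^{-1}f(x)=\sum_{r\in\mathcal{R}}\bigl(f(r)-f(r_+)\bigr)h_r(x)
=\sum_{r\in\mathcal{R},\ r<1/\|x\|}\Phi(r)\bigl(f(r)-f(r_+)\bigr).
\]
\end{theorem}

\begin{proof}
For $r\in\mathcal{R}$ the sphere $\{\|\xi\|=r\}$ is the complement of a proper subgroup of $B_r$, so its volume is at least $\Phi(r)/2$. Hence $\sum_r\Phi(r)|f(r)|\le2\|f\|_{L^1}$, and in particular $f(r)\to0$ as $r\to\infty$. Telescoping gives
\[
f(\|\xi\|)=\sum_{r\in\mathcal{R}}\bigl(f(r)-f(r_+)\bigr)\one_{B_r}(\xi),\qquad\xi\ne0 .
\]
Since $\Phi(r)\le\Phi(r_+)$, this series converges absolutely in $L^1$. Apply $\F^{-1}$ term by term, and use \eqref{key} and Lemma \ref{LemBalls}.
\end{proof}

\section{The Adelic Heat Kernel on $\Af$}\label{SecKernel}

Fix $\alpha>1$ and put $a(\xi)=\|\xi\|^{\alpha}$.

\begin{proposition}\label{PropInt}
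The function $e^{-ta}$ is integrable on $\Af$ for every $t>0$.
\end{proposition}

\begin{proof}
The set $\{n<\|\xi\|\le n+1\}$ has volume at most $\Phi(n+1)\le(n+1)!$. So the integral is at most $1+\sum_{n\ge1}(n+1)!\,e^{-tn^{\alpha}}$, which is finite because $\log(n+1)!=O(n\log n)=o(n^{\alpha})$.
\end{proof}

\begin{definition}
The \emph{heat kernel} on $\Af$ is
\[
Z_t(x)=Z(x,t;\alpha)=\int_{\Af}\chi(\xi x)e^{-ta(\xi)}\,d\xi,\qquad t>0 .
\]
\end{definition}

\begin{theorem}\label{ThmKernel}
For all $t,s>0$:
\begin{itemize}
\item[(i)] $\displaystyle Z_t(x)=\sum_{r\in\mathcal{R},\ r<1/\|x\|}\Phi(r)\bigl(e^{-tr^{\alpha}}-e^{-t(r_+)^{\alpha}}\bigr)$;
\item[(ii)] $Z_t$ is an even probability density, and $\widehat{Z_t}=e^{-ta}$;
\item[(iii)] $Z_t$ is bounded and uniformly continuous, and $t\mapsto Z_t$ is continuous in the supremum norm;
\item[(iv)] $Z_t*Z_s=Z_{t+s}$;
\item[(v)] $Z_t\to\delta$ in the sense of distributions as $t\to0+$.
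\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{ThmRadial} gives (i). It also shows that $Z_t$ is a combination of the even probability densities $h_r$, with positive coefficients whose sum telescopes to $1$. Together with Fourier inversion, this proves (ii).

Part (iii) follows from $e^{-ta}\in L^1$, the bound $\sup|Z_t-Z_s|\le\|e^{-ta}-e^{-sa}\|_{L^1}$ and dominated convergence. The two sides of (iv) are continuous integrable functions with the same Fourier transform. Finally, for a test function $\varphi$,
\[
\Bigl|\int Z_t\varphi\,dx-\varphi(0)\Bigr|=\Bigl|\int(e^{-ta}-1)\widehat\varphi\,d\xi\Bigr|\le t\int a|\widehat\varphi|\,d\xi .
\]
The last integral is a continuous seminorm of $\varphi$, so (v) holds, even in the strong dual topology.
\end{proof}

\section{Markov Processes on $\Af$}\label{SecMarkov}

We call a path $[0,\infty)\to G$ \emph{regular} if it is right-continuous, has left limits, and maps bounded intervals to relatively compact sets. In the language of \cite{Dyn} and \cite{TZ}, a process with regular paths is bounded and right-continuous, and its only discontinuities are jumps.

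Let $\Pi$ be a Poisson point process of unit intensity in $(0,\infty)^2$, see \cite{King}. To obtain it, place independently in each square of the unit grid a Poisson number, with mean $1$, of independent uniform points. We need two of its properties: a bounded set contains finitely many points, and a Borel set of area $v$ contains no point with probability $e^{-v}$.

Number the points square by square as $(s_i,\lambda_i)$. Let $U_1,U_2,\dots$ be uniformly distributed on $K$, independent of each other and of $\Pi$. Put
\[
r_i=\lambda_i^{1/\alpha},\qquad J_i=\Phi(r_i)U_i,\qquad X^R_t=\sum_{s_i\le t,\ r_i<R}J_i\qquad(R>0).
\]
Each $X^R$ is a right-continuous step function of $t$, with $X_0^R=0$ and finitely many steps in every bounded interval.

\begin{lemma}\label{LemPaths}
As $R\to\infty$, the paths $X^R$ converge uniformly on $[0,\infty)$ to a regular path $X$, and
\begin{equation}\label{tail}
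X_t-X_t^R\in\Phi(R)K\qquad\text{for all }t\ge0,\ R>0 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{LemBalls}, $\|J_i\|<1/r_i$. So every $J_i$ with $r_i\ge R$ lies in the compact group $\Phi(R)K=\{\|x\|<1/R\}$, and so does $X^{R'}_t-X^R_t$ for $R'>R$. Completeness gives uniform convergence and \eqref{tail}. Right-continuity and the existence of left limits pass to uniform limits. By \eqref{tail} with $R=1$, on a bounded time interval $X$ stays in finitely many translates of $K$.
\end{proof}

\begin{lemma}\label{LemLaw}
For $0=t_0<t_1<\dots<t_m$, the increments $\Delta_j=X_{t_j}-X_{t_{j-1}}$ are independent, and $\Delta_j$ has density $Z_{t_j-t_{j-1}}$.
\end{lemma}

\begin{proof}
Take $\xi_1,\dots,\xi_m\in\Af$ and $R>\max_j\|\xi_j\|$. Since $\xi_j\in\Phi(R)^{-1}K$, the character $\chi(\xi_j\,\cdot)$ is trivial on $\Phi(R)K$. By \eqref{tail},
\[
\prod_{j}\chi(\xi_j\Delta_j)=\prod_j\ \prod_{t_{j-1}<s_i\le t_j,\ r_i<R}\chi(\xi_jJ_i).
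\]
The product is finite, and each index $i$ occurs in it at most once. Given $\Pi$, its factors are therefore independent. By \eqref{key}, the conditional mean of $\chi(\xi_jJ_i)$ is $0$ if $r_i<\|\xi_j\|$ and $1$ otherwise. So the conditional mean of the product is the indicator of the event that $\Pi$ has no point in the disjoint rectangles $(t_{j-1},t_j]\times(0,\|\xi_j\|^{\alpha})$. Adding their areas, we obtain
\begin{equation}\label{char}
\mathbb{E}\prod_j\chi(\xi_j\Delta_j)=\prod_je^{-(t_j-t_{j-1})\|\xi_j\|^{\alpha}} .
\end{equation}
By Theorem \ref{ThmKernel} (ii), the right-hand side is the Fourier transform of the product of the densities $Z_{t_j-t_{j-1}}$.
\end{proof}

\begin{theorem}\label{ThmMarkov}
The processes $x+X_t$, $x\in\Af$, form a Markov process with regular paths, homogeneous in time and space, whose transition density is $Z_t(x-y)$.
\end{theorem}

\begin{proof}
The paths are regular by Lemma \ref{LemPaths}, and the law of $x+X$ depends measurably on $x$ by Fubini's theorem. By Lemma \ref{LemLaw}, for $s\ge0$ and $t>0$ the increment $X_{s+t}-X_s$ is independent of $(X_\tau)_{\tau\le s}$ and has the even density $Z_t$. Hence, for bounded Borel $g$,
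\[
\mathbb{E}\bigl[g(x+X_{s+t})\bigm| X_\tau,\ \tau\le s\bigr]=\int_{\Af}Z_t(x+X_s-y)\,g(y)\,dy .\qedhere
\]
\end{proof}

\begin{remark}
The construction and \eqref{char} do not use $\alpha>1$. For any $\alpha>0$, the series in Theorem \ref{ThmKernel} (i) is a convex combination of the $h_r$, and by \eqref{key} its transform is $e^{-ta}$. So Theorem \ref{ThmMarkov} holds for all $\alpha>0$ if $Z_t$ is defined by this series.
\end{remark}

\section{The Heat Kernel and Markov Processes on $\A$}\label{SecA}

Fix $\alpha>1$ and $0<\beta\le2$. On $\A$ we use the complete metric $|x_\infty-y_\infty|+\|x_f-y_f\|$, which induces the product topology, and the symbol
\[
a(\xi)=|\xi_\infty|^{\beta}+\|\xi_f\|^{\alpha}.
\]

We recall the symmetric $\beta$-stable process \cite[Theorem 14.14 and Corollary 11.6]{Sato}. It is a real process $Y$ with $Y_0=0$, stationary independent increments, right-continuous paths with left limits, and $\mathbb{E}e^{2\pi i\xi Y_t}=e^{-t|\xi|^{\beta}}$. Its paths are regular, since such real functions are bounded on bounded intervals. By Fourier inversion, $Y_t$ has the density
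\[
Z(x_\infty,t;\beta)=\int_{\mathbb{R}}e^{2\pi i\xi x_\infty}e^{-t|\xi|^{\beta}}\,d\xi,\qquad t>0.
\]
By Proposition \ref{PropInt} and Fubini's theorem, $e^{-ta}$ is integrable on $\A$, and the \emph{heat kernel} on $\A$ factors as
\begin{equation}\label{product}
Z_t(x):=\int_{\A}\chi(\xi x)e^{-ta(\xi)}\,d\xi=Z(x_\infty,t;\beta)\,Z(x_f,t;\alpha).
\end{equation}

\begin{theorem}\label{ThmA}
The kernel \eqref{product} has properties {\rm(ii)--(v)} of Theorem \ref{ThmKernel}. Moreover, $Z_t(x-y)$ is the transition density of a Markov process on $\A$ with regular paths, homogeneous in time and space.
\end{theorem}

\begin{proof}
Property (ii) holds for each factor in \eqref{product}, hence for the product. The proofs of (iii)--(v) apply unchanged. Take $Y$ independent of $X$. Then $(Y_t,X_t)$ has regular paths and independent increments, and an increment over a time $t$ has density \eqref{product}. The proof of Theorem \ref{ThmMarkov} now applies to $x+(Y_t,X_t)$.
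\end{proof}

\section{Cauchy Problem for Parabolic Type Equations on $\Af$ and $\A$}\label{SecCauchy}

Let $G$ be $\Af$ or $\A$, with its symbol $a$ and its kernel $Z_t$. The operator denoted by $D^{\alpha}$, respectively $D^{\alpha,\beta}$, in \cite{TZ} is
\[
Du=\F^{-1}(a\widehat u),\qquad u\in\mathcal{D}=\{u\in L^2(G):a\widehat u\in L^2(G)\}.
\]
We give $\mathcal{D}$ the graph norm. The arguments in this section are the standard ones for multiplication operators, cf.\ \cite[Chapters 3 and 4]{CH}; we include them for completeness.

\subsection{The evolution semigroup}
Put $\T(t)u=Z_t*u$ for $t>0$, and $\T(0)u=u$.

\begin{proposition}\label{PropSemi}
The family $\T(t)$ is a $C_0$ semigroup of contractions on $L^2(G)$, and its generator is $-D$.
\end{proposition}

\begin{proof}
Since $Z_t\in L^1$, we have $\F\T(t)u=e^{-ta}\widehat u$. This gives the semigroup law, contractivity and, by dominated convergence, strong continuity. The quotient $(1-e^{-ta})/t$ increases to $a$ as $t\downarrow0$. By monotone and dominated convergence, $(u-\T(t)u)/t$ has a limit in $L^2$ exactly when $u\in\mathcal{D}$, and the limit is $Du$.
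\end{proof}

\subsection{Homogeneous and non-homogeneous equations}
Consider the problem
\begin{equation}\label{Cauchy}
u'(t)+Du(t)=f(t)\quad(0\le t\le T),\qquad u(0)=u_0\in\mathcal{D}.
\end{equation}
A \emph{solution} is a function $u\in C([0,T],\mathcal{D})\cap C^1([0,T],L^2(G))$ satisfying \eqref{Cauchy}.

\begin{theorem}\label{ThmCauchy}
Let $f\in C([0,T],L^2(G))$, and suppose that
\[
{\rm(a)}\ \ f\in L^1((0,T),\mathcal{D})\qquad\text{or}\qquad{\rm(b)}\ \ f\in W^{1,1}((0,T),L^2(G)).
\]
Then \eqref{Cauchy} has exactly one solution, namely
\begin{equation}\label{Duhamel}
u(t)=Z_t*u_0+\int_0^tZ_{t-\tau}*f(\tau)\,d\tau,
\end{equation}
where $Z_0*u_0$ means $u_0$. It satisfies $\|u(t)\|_{L^2}\le\|u_0\|_{L^2}+\int_0^t\|f(\tau)\|_{L^2}\,d\tau$. In particular, the homogeneous problem is well-posed on $[0,\infty)$, with solution $Z_t*u_0$.
\end{theorem}

\begin{proof}
For $g\in L^1((0,T),L^2)$ put $Vg(t)=\int_0^t\T(t-\tau)g(\tau)\,d\tau$. This is continuous in $t$ by dominated convergence. Define $u=\T(\cdot)u_0+Vf$, which is \eqref{Duhamel}. The estimate follows from contractivity.

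The projections $P_n=\F^{-1}\one_{\{a\le n\}}\F$ tend strongly to the identity and commute with $D$ and $\T(t)$. On the range of $P_n$ the operator $D$ is bounded and $\T(t)=e^{-tD}$. By variation of constants, $P_nu$ is the only solution in this range of
\begin{equation}\label{ODE}
y'+Dy=P_nf,\qquad y(0)=P_nu_0 .
\end{equation}
If $v$ solves \eqref{Cauchy}, then $P_nv$ solves \eqref{ODE}. Thus $P_nv=P_nu$ for all $n$, and $v=u$.

It remains to show that $u$ is a solution. Define $w\in C([0,T],L^2)$ by
\[
w(t)=\T(t)Du_0+\begin{cases}V(Df)(t)&\text{in case (a)},\\ f(t)-\T(t)f(0)-V(f')(t)&\text{in case (b)}.\end{cases}
\]
Then $DP_nu=P_nw$. This is immediate in case (a). In case (b) it follows on integrating by parts, since $\frac{d}{d\tau}\T(t-\tau)P_n=D\T(t-\tau)P_n$. In other words, $a\widehat{u(t)}=\widehat{w(t)}$ on every set $\{a\le n\}$. Hence $u(t)\in\mathcal{D}$ and $Du=w$, so $u\in C([0,T],\mathcal{D})$. Integrating \eqref{ODE} and letting $n\to\infty$, we get
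\[
u(t)=u_0+\int_0^t\bigl(f(\tau)-w(\tau)\bigr)\,d\tau .
\]
The integrand is continuous, so $u\in C^1([0,T],L^2)$ and $u'+Du=f$.
\end{proof}

\begin{remark}
The classical solutions of \cite{TZ} are recovered as follows. Let $u_0$ belong to the Lizorkin space of test functions on $\Af$ whose transform vanishes at $0$. Then $\widehat{u_0}$ is supported on finitely many spheres, so
\[
Z_t*u_0=\sum_re^{-tr^{\alpha}}\F^{-1}\bigl(\one_{\{\|\xi\|=r\}}\widehat{u_0}\bigr)
\]
is a finite sum. This is a smooth curve in a finite-dimensional subspace of the Lizorkin space. It therefore solves the homogeneous equation in the topology of test functions as well.
\end{remark}

\end{document}
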